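\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newtheorem{result}{Result}

\title{\bf Polynomial First Order Actions for Dirichlet $p$--branes\\
and for the M5--brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial first order action is constructed for the Dirichlet $p$--brane,
for every $p\ge2$. It is linear in $dX$ and $dA$, contains no Lagrange
multipliers and no constrained variables, and is equivalent to the
Dirac--Born--Infeld action for all subcritical field strengths. Its auxiliary
tensor can be chosen rational in the field strength and the Born--Infeld root
when $p$ is even. We prove that no parametrization with this property exists
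for $p=5,7,9$. We also construct a covariant M5--brane action which is
polynomial in all fields and linear in $dX$ and in the three--form field
strength. Its nonlinearity is carried by the selfdual tensor of the
superembedding approach, used as an independent field.
\end{abstract}

\section{Introduction}

The low energy dynamics of a Dirichlet $p$--brane \cite{Dbranes,superD} is
governed by the Dirac--Born--Infeld (DBI) functional
\begin{equation}\label{DBI}
S_{DBI}=-\int d^{p+1}\xi\,\sqrt{-\det(g_{\mu\nu}+\cF_{\mu\nu})},\qquad
g_{\mu\nu}=\Pi_\mu\cdot\Pi_\nu .
\end{equation}
Here $\Pi=d\xi^\mu\Pi_\mu$ is the pull--back of the target space vielbein,
the dot is the target space scalar product, and $\cF=dA-B_2$. In a flat
background $\Pi=dX$ and $\cF=dA$.

Several ways of trading the square root for auxiliary fields are known. The
action of \cite{LAH} uses a non--symmetric tensor and is linear in $\cF$,
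while that of \cite{AH2} uses a second metric and is quadratic in $\cF$.
Fr\'e and Modesto \cite{FM} gave an action linear in both $\Pi$ and $\cF$
for all $p\geq2$. It contains a determinant raised to the power $1/(p-1)$.

For $p=3$, Bandos and Kummer \cite{BK} obtained a polynomial action. They
found spin tensors $h$, $\bar h$ in terms of which both the field strength
and the DBI root are rational. Their action also involves a vielbein,
constrained Lorentz harmonics, and a Lagrange multiplier whose constraint is
quadratic in $dX$. They posed two problems: to treat $p>3$, and to write the
M5--brane action in terms of the selfdual tensor $h_{abc}$ which appears in
its superfield equations \cite{HSW}.

Two later results come closest to the second problem. Building on
\cite{Mkrtchyan}, Bansal \cite{Bansal} rewrote the Pasti--Sorokin--Tonin
(PST) action of the M5--brane \cite{M5} in forms polynomial in the gauge
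field and the auxiliary fields. Ferko et al.\ \cite{Ferko} described
nonlinear chiral two--forms by means of an auxiliary selfdual tensor, related
nonlinearly to $h_{abc}$. In both constructions the induced metric enters
through Hodge duals and the volume form, so neither is polynomial in $dX$.
The phase space action \cite{BST} avoids square roots, but lacks manifest
world volume covariance.

In this note we solve the first problem for all $p$, and determine exactly
when a rationally invertible parametrization like that of \cite{BK} exists.
For the M5--brane we give an action built on $h_{abc}$ which is polynomial in
all fields, including $dX$. The PST scalar remains, but only in one metric
independent term.

Section 2 recalls the first order formalism and gives a criterion for
equivalence with \eqref{DBI}. The D$p$--brane action is derived in Section 3,
and the obstruction for $p=5,7,9$ in Section 4. Section 5 prepares the
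variables for the M5--brane, whose action is obtained in Section 6.

\section{First order action with a non--symmetric auxiliary tensor}

We put $n=p+1\ge3$, set the tension to one and use the mostly plus signature.
Flat indices $a,b=0,\dots,p$ are moved with $\eta_{ab}$. Products, traces and
determinants of flat tensors refer to matrices with one index up. For an
independent vielbein $e^a$ with $\det e>0$ let
\begin{equation}
\eps=e^0\wedge\dots\wedge e^p,\qquad \eps_a=i_a\eps,\qquad
\eps_{ab}=i_bi_a\eps ,
\end{equation}
where $i_ae^b=\delta_a^b$. These forms are polynomial in $e$. If
$\Pi=e^a\Pi_a$ and $\cF=\frac12\cF_{ab}\,e^a\wedge e^b$, then
$\Pi\wedge\eps_a=\Pi_a\eps$ and $\cF\wedge\eps_{ab}=\cF_{ab}\eps$.

We call a Lagrangian \emph{equivalent} to the standard one if the algebraic
equations of its auxiliary fields have a smooth solution, unique up to
algebraic gauge transformations, whose substitution gives the standard
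Lagrangian. By the chain rule the remaining field equations then coincide
with the standard ones. Wess--Zumino terms and an overall dilaton factor do
not affect the auxiliary equations, and we omit them.

Let $Y_a$ be $n$ unconstrained target space vectors, and consider
\begin{equation}\label{L}
\cL=-K^{(ab)}\,Y_a\cdot\Big(\Pi\wedge\eps_b-\frac12Y_b\,\eps\Big)
+\frac12K^{ab}\,\cF\wedge\eps_{ab}+\frac{p-1}{2}\,V\eps ,
\end{equation}
\begin{equation}\label{KV}
\det K=V^{p-1},\qquad V>0 .
\end{equation}
If $K$ is an independent field and \eqref{KV} defines $V$, this is the action
of \cite{FM}, up to a linear redefinition of $Y$. We instead take $K$ and $V$
to be functions of an auxiliary tensor $h$ which satisfy \eqref{KV}
identically.

Suppose that $K^{(ab)}$ is invertible. The $Y$ equation is then $Y_a=\Pi_a$,
and \eqref{L} becomes
\begin{equation}\label{L1}
\cL=-\frac12\big[\tr(KM)-(n-2)V\big]\eps,\qquad M=g+\cF .
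\end{equation}
Define the following functions of $(e,h)$:
\begin{equation}
N_{\mu\nu}=e_\mu^ae_\nu^b\,V(K^{-1})_{ab},\qquad
P^{\mu\nu}=\det e\;e^\mu_ae^\nu_bK^{ab},\qquad L(N)=\sqrt{-\det N_{\mu\nu}} .
\end{equation}
Eq.~\eqref{KV} gives $L(N)=V\det e$. Hence $P=L(N)N^{-1}$ and
$\delta L(N)=\frac12\tr(P\,\delta N)$. The density of \eqref{L1} and its
variation with respect to $(e,h)$ are therefore
\begin{equation}\label{tangent}
-L(N)-\frac12\tr\big[P(M-N)\big]\qquad\text{and}\qquad
-\frac12\tr\big[\delta P\,(M-N)\big],
\end{equation}
where
\begin{equation}\label{dP}
\delta P=L(N)\Big(\frac12\tr Z-Z\Big)N^{-1},\qquad Z=N^{-1}\delta N .
\end{equation}
The linear map $Z\mapsto\frac12\tr Z-Z$ has eigenvalues $-1$ and
$\frac n2-1$, so it is invertible.

This gives our criterion. If $(e,h)\mapsto N$ is a submersion, then
$\delta P$ is arbitrary, and the equations for $e$ and $h$ say precisely that
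\begin{equation}\label{M=N}
g+\cF=N(e,h).
\end{equation}
On their solutions \eqref{tangent} is the DBI density.

\section{Auxiliary variables and the polynomial form of the D$p$--brane
action}

We need a polynomial solution of \eqref{KV} which meets this criterion. Let
$h_{ab}=-h_{ba}$ and $\Delta=\det(1+h)$. Choose integers $j\ge0$ and $q\ge1$
with $q+2j=p-1$, and put
\begin{equation}\label{family}
K=\Delta^j(1+h)^q,\qquad V=\Delta^{j+1}.
\end{equation}
Then $\det K=\Delta^{(p+1)j+q}=\Delta^{(p-1)(j+1)}$, which is \eqref{KV}.

To specify the range of $h$, consider real antisymmetric tensors $\varphi$
whose eigenvalues lie in the strip $|{\rm Im}\,z|<\pi/2q$, and set
\begin{equation}\label{hF}
h=\tanh\varphi,\qquad F=-\tanh q\varphi .
\end{equation}
The function $\tanh$ is real and odd, and maps the strip
$|{\rm Im}\,z|<\pi/2$ conformally onto the plane cut along
$(-\infty,-1]\cup[1,\infty)$. By the holomorphic functional calculus, both
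maps \eqref{hF} are diffeomorphisms onto open sets of antisymmetric tensors.
This needs no diagonalization, so null fields are included.

We denote the range of $h$ by $\mathcal U_q$. The range of $F$ consists of
all tensors without a real eigenvalue of modulus $\ge1$. In Lorentzian
signature an antisymmetric tensor has at most one pair of nonzero real
(electric) eigenvalues, and its other (magnetic) eigenvalues are imaginary.
Hence the range of $F$ is exactly the subcritical region $\det(1+F)>0$.
Likewise, $h\in\mathcal U_q$ means that its electric eigenvalues have modulus
less than $1$ and its magnetic ones less than $\tan(\pi/2q)$. In particular
$\Delta>0$ there.

Since $1+h=e^\varphi/\cosh\varphi$, the symmetric part $K_s$ of $K$ and the
frame components of $N$ are
\begin{equation}\label{Nh}
K_s=\Delta^j\,\frac{\cosh q\varphi}{(\cosh\varphi)^q},\qquad
VK^{-1}=\Delta\,(\cosh\varphi)^q\,e^{-q\varphi}=m\,(1+F)\,m ,
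\end{equation}
where
\begin{equation}
m=\Delta^{1/2}(\cosh\varphi)^{q/2}(\cosh q\varphi)^{1/2}.
\end{equation}
In our strip $\cosh z$ and $\cosh qz$ have positive real part. Thus $K_s$ is
invertible, and the principal square roots define a real, symmetric,
invertible matrix $m$.

Introduce the frame $E^a=e^bm_b{}^a$. By \eqref{Nh},
$N_{\mu\nu}=E_\mu^aE_\nu^b(\eta_{ab}+F_{ab})$. The map $(e,h)\mapsto(E,F)$ is
a Lorentz covariant diffeomorphism, with inverse
\begin{equation}\label{inverse}
h=-\tanh\Big(\frac1q\,{\rm artanh}\,F\Big),\qquad e^a=E^b(m^{-1})_b{}^a .
\end{equation}
It follows that $(e,h)\mapsto N$ is a submersion. Eq.~\eqref{M=N} says that
$E$ is an oriented orthonormal frame of $g$ and that $F_{ab}$ are the
components of $\cF$ in it. By \eqref{inverse} this determines $(e,h)$ up to a
local Lorentz transformation. We have proved the following.

\begin{result}
Let $p\ge2$. For each choice \eqref{family}, the polynomial Lagrangian
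\eqref{L} with $\det e>0$ and $h\in\mathcal U_q$ is equivalent to
\eqref{DBI} on all configurations with Lorentzian $g$ and $\det(g+\cF)<0$.
For $j=0$ it reads
\begin{equation}\label{Dp}
\boxed{\begin{aligned}
\cL_{Dp}={}&-\big[(1+h)^{p-1}\big]^{(ab)}\,
Y_a\cdot\Big(\Pi\wedge\eps_b-\frac12Y_b\,\eps\Big)\\
&+\frac12\big[(1+h)^{p-1}\big]^{ab}\,\cF\wedge\eps_{ab}
+\frac{p-1}{2}\,\det(1+h)\,\eps .
\end{aligned}}
\end{equation}
This is linear in $\Pi$ and $\cF$, and has total degree $2p+2$ in the
unconstrained fields $Y$, $e$, $h$.
\end{result}

For the D3--brane we get
\begin{equation}
\cL_{D3}=-(\eta^{ab}+h^{ac}h_c{}^b)\,
Y_a\cdot\Big(\Pi\wedge\eps_b-\frac12Y_b\,\eps\Big)
+h^{ab}\cF\wedge\eps_{ab}+\det(1+h)\,\eps .
\end{equation}
This is quartic in $h$, whereas the action of \cite{BK} has degree eight in
its spin tensors. The harmonics, the multiplier and the term quadratic in
$dX$ are absent.

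\section{Rational auxiliary variables and the obstruction for $p=5,7,9$}

The spin tensors of \cite{BK} have a further property. They are themselves
rational functions of $F$ and of $\rho=\sqrt{\det(1+F)}$. In contrast,
\eqref{inverse} involves a $q$--th root of a matrix. We now ask when such
roots can be avoided, by any choice of variables.

A \emph{parametrization} will mean a tensor representation $U$ of the Lorentz
group with $\dim U=n(n-1)/2$, together with covariant rational functions
$N_{ab}(h)$ and $V(h)$ of $h\in U$ such that $\det N=V^2$. The condition on
the dimension says that $h$ has as many components as $F$. The physical
fields are represented as
\begin{equation}\label{param}
g_{\mu\nu}+\cF_{\mu\nu}=e_\mu^ae_\nu^bN_{ab}(h),\qquad
\sqrt{-\det(g+\cF)}=V(h)\det e .
\end{equation}
The Lorentz invariant content of $(e,h)$ consists of the metric
$\gamma=\eta_{ab}e^ae^b$, of $\det e$, and of $h$ with its indices converted
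by $e$. We call the parametrization \emph{rationally invertible} if
\eqref{param} has a solution for which these data, referred to an oriented
orthonormal frame of $g$, are covariant rational functions of $(F,\rho)$.

For $p=3$ the variables of \cite{BK} provide an example. For even $p$ take
$q=1$ and $j=p/2-1$ in \eqref{family}. Then $h=-F$, $\Delta=\rho^2$ and
$m^2=\rho^2(1-F^2)^{-1}$, so that
\begin{equation}
\gamma=\rho^{-2}(1-F^2),\qquad \det e=\rho^{1-p}.
\end{equation}
Thus $\gamma$ is conformal to the open string metric \cite{SW}, and the
parametrization is rationally invertible.

For the remaining cases we use a theorem of Lemire, Popov and Reichstein
\cite[Introduction]{LPR}, which for simply connected groups rests on
\cite{CK}. Let $G$ be a connected simple complex algebraic group with maximal
torus $T_G$ and Weyl group $W$. The action of $W$ on $T_G$ is stably
birational to a faithful linear action if and only if $G$ is one of
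\[
SL_3,\qquad SO_l\ (l\ne2,4),\qquad Sp_{2l},\qquad PGL_l,\qquad G_2 .
\]
In particular, for $n\ge6$ the maximal torus of $Spin_n$ is not
$W$--equivariantly birational to a linear representation of $W$.

Let $n=2r\ge6$, and suppose that a rationally invertible parametrization
exists. We complexify, take $\eta=1$, and restrict to
\[
F=f_1J\oplus\dots\oplus f_rJ,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Sigma=\Big\{(f,\rho):\ \rho^2=\prod_i(1+f_i^2)\Big\}.
\]
The variety $\Sigma$ is irreducible and is fixed pointwise by $T=SO_2^{\,r}$.
Its $SO_n$ orbit is dense among all pairs $(F,\rho)$, so covariant rational
functions are defined at its generic point. The functions
\begin{equation}
z_i=\frac{1+{\rm i}f_i}{1-{\rm i}f_i},\qquad
z_0=\frac1\rho\prod_i(1+{\rm i}f_i),\qquad z_0^2=z_1\cdots z_r ,
\end{equation}
identify $\Sigma$ birationally with the maximal torus of $Spin_n$, where
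$z_0$ is a spinor weight. This identification respects $W$, which acts by
permutations and even sign changes of the $f_i$.

We first map $\Sigma$ to the subspace $U^T$ of $T$--invariant tensors. On
$\Sigma$ covariance makes $\gamma$ invariant under $T$. Hence
$\gamma=\bigoplus c_i1_2$ and $\det e=\pm\prod c_i$, with rational $c_i$ and a
constant sign. We may assume that the sign is plus: otherwise apply a fixed
reflection to all flat indices and replace $V$ by $-V$. We can then choose
$e=\bigoplus\sqrt{c_i}\,1_2$. This frame commutes with $T$, so the components
of $h$ in it lie in $U^T$. Changing the sign of a root $\sqrt{c_i}$ multiplies
$e$ by an element of $T$ and leaves these components unchanged. They
therefore define a rational map
\[
\psi:\ \Sigma\dashrightarrow U^T .
\]
Conjugation by the normalizer of $T$ preserves the form of $e$, so $\psi$ is
$W$--equivariant.

Next, \eqref{param} gives
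\[
N(\psi)=\bigoplus_i c_i^{-1}(1_2+f_iJ),\qquad V(\psi)=\rho\prod_ic_i^{-1}.
\]
These equations express $c_i$, $f_i$ and $\rho$ rationally through $\psi$.
Thus $\psi$ is birational onto its image, which has dimension $r$.

Finally, a rotation which fixes a generic point $h$ of the image also fixes
$N(h)$, and hence $F$. The stabilizer of $h$ therefore has Lie algebra
$\mathfrak t={\rm Lie}\,T$. It follows that $U$ contains the $T$--module
$\mathfrak{so}_n\cdot h\simeq\mathfrak{so}_n/\mathfrak t$, which has no
invariant vectors. Consequently
\[
\dim U^T\le\dim U-(\dim\mathfrak{so}_n-r)=r .
\]
So $\psi$ is a $W$--equivariant birational map from the maximal torus of
$Spin_n$ onto the linear representation $U^T$. This contradicts the theorem
quoted above.

\begin{result}
For $p\ge2$, a rationally invertible parametrization exists if and only if
$p$ is even or $p=3$. In particular there is none for the D5--, D7-- and
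D9--branes.
\end{result}

For odd $p$ one can always take $q=2$ in \eqref{family}. The only additional
irrationality in $h$ is then one matrix square root,
$h=-F\big(1+\sqrt{1-F^2}\big)^{-1}$.

\section{The selfdual tensor and the world volume vielbein of the M5--brane}

Now let $n=6$. We write $e^{abc}=e^a\wedge e^b\wedge e^c$, and define the dual
of a three--form in flat indices by
$\alpha\wedge*\beta=\frac1{3!}\alpha_{abc}\beta^{abc}\eps$. Thus
$*e^{345}=-e^{012}$.

Let $H=db_2-C_3$ be the field strength, and let $\chi$ be the PST scalar, with
$d\chi$ timelike. Take an oriented orthonormal frame $E^a$ of $g$ with
$E^0\propto d\chi$. Denote by $H_\parallel$ the part of $H$ not containing
$E^0$, and by $B$ its five--dimensional dual, an antisymmetric $5\times5$
matrix. Apart from the Wess--Zumino term, the Lagrangian of \cite{M5} is
\begin{equation}\label{PST}
\cL_{PST}=\frac12H_\parallel\wedge H-\sqrt{\det(1+B)}\;{\rm vol}_g
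\end{equation}
(see \cite[Section 2.1]{Ferko} for the timelike form; the sign of the first
term fixes the chirality). Note that $H_\parallel$ carries the same
information as $d\chi\wedge H$.

Let $h=\frac1{3!}h_{abc}e^{abc}$ be selfdual. This is a linear condition with
constant coefficients on $h_{abc}$, solved by a symmetric spin tensor.
Following \cite{HSW}, with a different normalization, define
\begin{equation}
k_a{}^b=\frac12h_{acd}h^{bcd},\qquad I=\frac16\tr k^2,\qquad
\hat h_{abc}=k_a{}^dh_{dbc},\qquad m=1-k .
\end{equation}
A selfdual form is determined by its spatial components. An $SO(5)$ rotation
therefore brings it to
\begin{equation}\label{normal}
h=x\,(e^{345}-e^{012})+y\,(e^{125}-e^{034}).
\end{equation}
With $w=x^2-y^2$ and $s=x^2+y^2$, the nonzero components of $k$ are
\[
k_5{}^5=-k_0{}^0=s,\qquad k_5{}^0=-k_0{}^5=2xy,\qquad
k_3{}^3=k_4{}^4=-k_1{}^1=-k_2{}^2=w ,
\]
and
\[
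\hat h=wx\,(e^{345}+e^{012})-wy\,(e^{125}+e^{034}).
\]
One reads off the known identities: $\hat h$ is an anti--selfdual
three--form, $I=w^2$, and
\begin{equation}
\tr k=0,\qquad k^2=I,\qquad m^2=1+I-2k,\qquad \det m=(1-I)^3 .
\end{equation}
Moreover, $k$ acting on any one index sends $h$ to $\hat h$ and $\hat h$ to
$Ih$. From now on we assume $I<1$.

Our action will be built from the polynomials
\begin{equation}\label{blocks}
G_{\mu\nu}=e_\mu^ae_\nu^b(m^2)_{ab},\qquad
\cH=2(1+I)\,h-4\hat h,\qquad
\cW=-(1+I)(1-I)^2\eps .
\end{equation}
We need three properties of them.

\paragraph{(i) They parametrize the metric and the magnetic field.}
The frame $E^a=e^bm_b{}^a$ is orthonormal for $G$, and
$(e,h)\mapsto(E,h)$ is a diffeomorphism. The components of $\cH$ are $2m^2h$
in the frame $e$, and hence $2m^{-1}h=2(h+\hat h)/(1-I)$ in the frame $E$.
Let $d\chi$ be timelike for $G$. Choose the Lorentz gauge in which
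$E^0\propto d\chi$ and \eqref{normal} holds. Then
\begin{equation}\label{HE}
\cH=\beta_1E^{345}+\beta_2E^{125}-\frac{2x}{1+w}E^{012}-\frac{2y}{1-w}E^{034},
\qquad \beta_1=\frac{2x}{1-w},\quad \beta_2=\frac{2y}{1+w}.
\end{equation}
For $c_i=\sqrt{1+\beta_i^2}$ we find
\begin{equation}\label{c}
c_1=\frac{\sqrt{1+2s+I}}{1-w},\qquad c_2=\frac{\sqrt{1+2s+I}}{1+w}.
\end{equation}
Therefore
\[
w=\frac{c_1-c_2}{c_1+c_2},\qquad x=\frac{\beta_1c_2}{c_1+c_2},\qquad
y=\frac{\beta_2c_1}{c_1+c_2}.
\]
Conversely, for any real $\beta_1,\beta_2$ these expressions satisfy
$x^2-y^2=w$ and $|w|<1$, and reproduce the given $\beta_i$. If $B$ denotes the
five--dimensional dual of $\cH_\parallel$, they say that the dual of the
spatial part of $h_{abc}$ is
\[
\frac{2\sqrt{\det(1+B)}}{\tr(1-B^2)^{1/2}-1}\;B\,(1-B^2)^{-1/2}.
\]
This is smooth for all $B$. Thus, at fixed $E$, the map $h\mapsto\cH_\parallel$
is a diffeomorphism from $\{I<1\}$ onto the space of all spatial three--forms.
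It follows that $(e,h)\mapsto(G,\,d\chi\wedge\cH)$ is a submersion whose fibres
are the Lorentz orbits. Its image contains every Lorentzian metric for which
$d\chi$ is timelike, with every magnetic field.

\paragraph{(ii) They reproduce the PST Lagrangian.}
From \eqref{HE} and \eqref{c},
\[
\frac12\cH_\parallel\wedge\cH=\frac{2s}{1-I}\,{\rm vol}_G,\qquad
\sqrt{\det(1+B)}=c_1c_2=\frac{1+2s+I}{1-I}.
\]
The quantity $s$, which depends on $d\chi$, cancels in the difference. Since
${\rm vol}_G=(1-I)^3\eps$,
\begin{equation}\label{W}
\frac12\cH_\parallel\wedge\cH-\sqrt{\det(1+B)}\;{\rm vol}_G=\cW .
\end{equation}
This is the on--shell value of the Lagrangian, which was expressed through $h$
in \cite{KSV}. We use it off shell. Suppose only that $g=G$ and
$d\chi\wedge(H-\cH)=0$. Then $H-\cH$ contains the factor $E^0$, and so
\[
\cH\wedge H=\cH\wedge(H-\cH)=H_\parallel\wedge H-\cH_\parallel\wedge\cH .
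\]
Together with \eqref{W} this gives
\begin{equation}\label{value}
\cW+\frac12\cH\wedge H=\cL_{PST}.
\end{equation}

\paragraph{(iii) They obey a variational identity.}
For arbitrary variations of $e$ and $h_{abc}$,
\begin{equation}\label{contact}
\delta\cW+\frac12\delta\cH\wedge\cH
=-\frac12\tau_0^{\mu\nu}\,\delta G_{\mu\nu}\,d^6\xi,\qquad
\tau_0^{\mu\nu}=(1-I)^2\det e\;e^\mu_ae^\nu_b\eta^{ab}.
\end{equation}
The form of $\tau_0$ agrees with the known proportionality between the stress
tensor and the inverse metric of the frame $e$ \cite{GW}.

To prove \eqref{contact}, first vary $h_{abc}$. We have
$\delta I=\frac13\delta h_{abc}\hat h^{abc}$, and $I$ is quartic. Hence
\[
\delta h\wedge\hat h=-\frac12\delta I\,\eps,\qquad
h\wedge\hat h=-2I\eps,\qquad
h\wedge\delta\hat h=-\frac32\delta I\,\eps .
\]
Forms of equal duality have zero wedge product, so
\[
\frac12\delta\cH\wedge\cH=-4(1-I)\,\delta I\,\eps,\qquad
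\delta\cW=(1-I)(1+3I)\,\delta I\,\eps .
\]
The sum is $-3(1-I)^2\delta I\,\eps$. This is the right hand side of
\eqref{contact}, because $\tr m^2=6(1+I)$.

Now let $\delta e^a=e^b\omega_b{}^a$. Then $\delta\cW=\cW\tr\omega$ and
$\delta\cH=\omega_b{}^ae^b\wedge i_a\cH$, while the right hand side of
\eqref{contact} is $-(1-I)^2\tr(\omega m^2)\,\eps$. So we must show that
\begin{equation}\label{moment}
e^b\wedge i_a\cH\wedge\cH=4(1-I)^2k_a{}^b\,\eps .
\end{equation}
This identity is covariant and polynomial, so we may assume $w\neq0$. After
exchanging the $12$ and $34$ planes if necessary, $|y|<|x|$, and a boost in
the $05$ plane sets $y=0$. Then
\[
\cH=2x\big[(1-x^2)^2e^{345}-(1+x^2)^2e^{012}\big],\qquad
k=x^2\,{\rm diag}(-1,-1,-1,1,1,1).
\]
Both sides of \eqref{moment} vanish for $a\ne b$. For $a=b$ both equal
$\mp4x^2(1-x^4)^2\eps$, with the upper sign for $a\le2$. This completes the
proof of \eqref{contact}.

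\section{The polynomial first order form of the M5--brane action}

Eq.~\eqref{value} suggests imposing $g=G$ with a symmetric tensor $t^{ab}$,
and $d\chi\wedge(H-\cH)=0$ with a two--form $R$. Auxiliary two--forms
multiplied by $d\chi$ were used in \cite{Mkrtchyan,Bansal}. We take
\begin{equation}\label{M5}
\boxed{\begin{aligned}
\cL_{M5}={}&-t^{ab}\Big[Y_a\cdot\Big(\Pi\wedge\eps_b-\frac12Y_b\,\eps\Big)
-\frac12(m^2)_{ab}\,\eps\Big]-(1+I)(1-I)^2\eps\\
&+\frac12\,\cH\wedge H+d\chi\wedge R\wedge(H-\cH).
\end{aligned}}
\end{equation}
The fields range over the open set where $\det e>0$, $I<1$, $\det t\ne0$, and
$d\chi$ is timelike for $G$. The algebraic gauge symmetries are local Lorentz
transformations and $R\to R+d\chi\wedge\Lambda_1$.

The $Y$ equation gives $Y_a=\Pi_a$. The term containing $t$ then becomes
$-\frac12\tau^{\mu\nu}(g-G)_{\mu\nu}\,d^6\xi$, where
$\tau^{\mu\nu}=\det e\;e^\mu_ae^\nu_bt^{ab}$. The $R$ equation gives
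$H=\cH+d\chi\wedge S$ for some two--form $S$. Using this and
\eqref{contact}, the variation with respect to $t$, $e$ and $h$ is
\begin{equation}\label{varM5}
\delta\cL_{M5}=\frac12\Big[(\tau-\tau_0)^{\mu\nu}\delta G_{\mu\nu}
-\delta\tau^{\mu\nu}(g-G)_{\mu\nu}\Big]d^6\xi
-\Big(R+\frac12S\Big)\wedge d\chi\wedge\delta\cH .
\end{equation}
The $t$ equation is $g=G$. By (i), this and the $R$ equation fix $(e,h)$ up to
a Lorentz transformation. Also by (i), $\delta G$ and $d\chi\wedge\delta\cH$
are independent and arbitrary. The remaining equations are therefore
\begin{equation}\label{tR}
t^{ab}=(1-I)^2\eta^{ab},\qquad d\chi\wedge R=-\frac12(H-\cH).
\end{equation}
This $t$ is invertible, so the solution lies in the allowed range. By
\eqref{value}, its substitution into \eqref{M5} gives $\cL_{PST}$.

Since the value \eqref{tR} of $t$ is polynomial, we can also insert it from
the start:
\begin{equation}\label{M5'}
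\cL'_{M5}=-(1-I)^2\Big[Y^a\cdot\Big(\Pi\wedge\eps_a-\frac12Y_a\eps\Big)
-2(1+I)\eps\Big]+\frac12\cH\wedge H+d\chi\wedge R\wedge(H-\cH).
\end{equation}
Its variation is \eqref{varM5} with $\tau=\tau_0$. Hence the solution found
above also solves the auxiliary equations of \eqref{M5'}. It is the only
solution in the region where $(e,h)\mapsto(\tau_0,\,d\chi\wedge\cH)$ is a
submersion. We now determine this region.

Put $\tilde e^a=(1-I)^{1/2}e^a$. Then $\tau_0$ depends only on $\tilde e$, and
by \eqref{dP} with symmetric $N$ this dependence is a submersion. It remains
to compute the Jacobian of $h\mapsto d\chi\wedge\cH$ at fixed $\tilde e$.

The form $d\chi$ is timelike for the frame $e$ as well, since in the gauge of
(i) its square is a positive multiple of $(m^2)^{00}=-(1+I+2s)$. We may thus
choose a new gauge in which $e^0\propto d\chi$ and \eqref{normal} holds.
Writing $d\chi=e^a\chi_a$, in this gauge $x^2+y^2$ equals
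\begin{equation}
\sigma=-\frac{k^{ab}\chi_a\chi_b}{\chi^c\chi_c}.
\end{equation}
The spatial part of $\cH$ is
$\tilde\beta_1\tilde e^{345}+\tilde\beta_2\tilde e^{125}$, with
\[
\tilde\beta_1=x\,u(w),\qquad \tilde\beta_2=y\,u(-w),\qquad
u(w)=\frac{2(1-w)^2}{(1-w^2)^{3/2}},\qquad \frac{u'}{u}=\frac{w-2}{1-w^2}.
\]
This defines an equivariant map of $\mathfrak{so}(5)$ to itself. At a generic
point its differential preserves the Cartan plane, and multiplies the four
root planes by $u(w)$, $u(-w)$ and
$(\tilde\beta_1\pm\tilde\beta_2)/(x\pm y)$. We find
\[
\frac{\partial(\tilde\beta_1,\tilde\beta_2)}{\partial(x,y)}
=u(w)u(-w)\,\frac{1+I-4\sigma}{1-I},\qquad
\frac{\tilde\beta_1^2-\tilde\beta_2^2}{x^2-y^2}
=4\,\frac{1+6I+I^2-4(1+I)\sigma}{(1-I)^3}.
\]
The resulting formula for the Jacobian extends to all $(x,y)$ by continuity.
The Jacobian is thus nonzero exactly when
\begin{equation}\label{regular}
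(1+I-4\sigma)\big(1+6I+I^2-4(1+I)\sigma\big)\ne0 .
\end{equation}

\begin{result}
The Lagrangian \eqref{M5} is polynomial in all fields and linear in $\Pi$ and
$H$. It is equivalent to the M5--brane Lagrangian \eqref{PST} for every
Lorentzian induced metric, every timelike $d\chi$ and every $H$. The shorter
Lagrangian \eqref{M5'} is equivalent to \eqref{PST} wherever \eqref{regular}
holds, in particular for $4\sigma<1+I$.
\end{result}

\section{Conclusion and discussion}

We have obtained covariant polynomial first order actions for all
D$p$--branes with $p\ge2$ and for the M5--brane. For D--branes the step beyond
\cite{FM} is the polynomial solution \eqref{family} of \eqref{KV}, together
with the proof that it covers every subcritical configuration exactly once,
up to Lorentz gauge. Result 2 shows that the rational invertibility found in
\cite{BK} cannot be extended to the higher type IIB branes. It is tied to the
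isomorphism $Spin_4=SL_2\times SL_2$.

The equivalence proofs are pointwise and analytic in $\Pi$, $\cF$ and $H$.
They therefore remain valid when these forms are pulled back from a curved
superspace, with the inequalities imposed on their bodies. Restoring the
dilaton and the usual Wess--Zumino terms gives actions equivalent to the
$\kappa$--symmetric ones of \cite{superD,M5}. Polynomiality and linearity then
refer to the kinetic term, regarded as a function of these forms and of the
auxiliary fields.

The equivalences are classical, and they require the stated ranges of $h$,
which select a branch of the algebraic equations. The D--string is not
covered, because \eqref{dP} degenerates for $n=2$. We have also not
constructed the generalized action on the world volume superspace of the
M5--brane, which was the further aim in \cite{BK}. The difficulty noted there
concerns the way the PST scalar enters the action. The Lagrangian \eqref{M5}
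may be a useful starting point for that problem, since it uses only exterior
products and contains the scalar only in its last term.

\end{document}
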